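\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[margin=25mm]{geometry}
\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{property}{Property}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\def\cA{{\cal A}}\def\cC{{\cal C}}\def\cN{{\cal N}}\def\cP{{\cal P}}
\def\cR{{\cal R}}\def\cS{{\cal S}}\def\cT{{\cal T}}
\def\CC{{\mathbb C}}\def\ZZ{{\mathbb Z}}\def\fh{{\mathfrak h}}
\def\tr{\mathop{\rm Tr}\nolimits}
\def\ev{\mathop{\rm ev}\nolimits}\def\coev{\mathop{\rm coev}\nolimits}
\def\Aqp{{\cal A}_{q,p}(\widehat{gl}_N)}
\newcommand{\finproof}{{\hfill\rule{5pt}{5pt}}\par\medskip}
\numberwithin{equation}{section}

\begin{document}
\parindent=0pt
\parskip=5pt

\begin{center}
{\Large\textsf{Critical surfaces and vertex operators\\[1ex]
of the elliptic algebra $\Aqp$ at arbitrary level}}
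\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The elliptic algebra $\Aqp$ contains deformed Sugawara currents $T_{\ell\ell'}$ when its parameters lie on certain surfaces. For $N=2$ and $c=1$, assuming conjectured exchange relations, Arnaudon, Avan, Frappat, Ragoucy and Shiraishi related these surfaces to singularities of vertex operators. We prove a sharp form of their theorem for every $N$ and at finite nome, for integrable modules of every positive level and for generic Verma modules. The poles of the two types of vertex operators collide exactly on the surfaces with $\ell\geq1$. There the current is non-zero, it is the coefficient of a double pole of the normalized product of $L$ and $L^{-1}$, and it is a combination of products of residues. At level one we express it as a fused product of $\ell+\ell'$ elementary currents, which for $N=2$ obey the deformed Virasoro relations.
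\end{abstract}

MSC: 81R10, 17B37, 17B69

\section{Introduction}

Deformed Virasoro and $W_N$ algebras quantize the Poisson algebras found in \cite{FR96} on the center of a quantum affine algebra at the critical level. Two constructions are available. One uses free fields and deforms the Miura transformation \cite{SKAO,FF,AKOS}. The other deforms the Sugawara construction. Its currents $T_{\ell\ell'}$ are traces built from the Lax matrix $L$ of the elliptic algebra $\Aqp$ \cite{FIJKMY,JKOS} and from its inverse. They close an exchange algebra when $(q,p,c)$ lies on a surface $\cP_{\ell\ell'}$, with $\ell,\ell'\in\ZZ$ \cite{AFRS,AAFRS}.

Arnaudon, Avan, Frappat, Ragoucy and Shiraishi explained these surfaces by means of vertex operators. Their main theorem \cite[Theorem 4.1]{AAFRS} concerns $N=2$ and $c=1$. It says that on $\cP_{\ell\ell'}$ the coefficients of the type I and type II exchange relations become singular together, and it interprets $T_{\ell\ell'}$ as a product of two residues. The argument assumes the relations conjectured in \cite{FIJKMY2}, which are obtained in \cite{JKOS} as formal series in $p$. It sets aside a scalar factor as a working hypothesis, and it does not decide whether the residues vanish. The cases $c\neq1$ and $N\geq3$ are left as open problems. Subsequent work on the formal RLL relations has produced further surfaces, currents of higher spin, abelianity lines and central elements \cite{AFR17,AFR19,AFR20,HLZ}. We know of no extension of the theorem itself.

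In this paper we remove the restrictions on $N$ and $c$ as well as the assumptions, and we turn the interpretation into an equivalence. The nomes are finite, and are only required to be such that Belavin's $R$-matrix does not degenerate. The results are the following.
\begin{itemize}
\item At any level, the product of $L$ and $L^{-1}$, divided by an explicit scalar, can have a double pole only on a surface with $\ell\geq1$. The coefficient of this pole is $T_{\ell\ell'}$, and it is non-zero on every module that receives a vertex operator. For $\ell=0$ the current is a constant, and for $\ell<0$ the normalized current vanishes (Theorem \ref{thm:L}).
\item For integrable modules of any positive level, and for generic Verma modules, the poles of type I and type II products collide if and only if the parameters lie on a surface with $\ell\geq1$. The current is then a finite combination of products of the residues (Theorem \ref{thm:VO}).
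\item At level one there is a single product. Under one more non-resonance condition it splits into $\ell+\ell'$ elementary currents (Theorem \ref{thm:one}). For $N=2$ this expresses the Sugawara currents through the current of \cite{SKAO}.
\end{itemize}

Our tool is the twistor of Fr{\o}nsdal \cite{Fro} and Jimbo, Konno, Odake and Shiraishi \cite{JKOS}, which was applied to vertex operators in \cite{FG,JKOS}. We take it with the triangularity opposite to that of \cite{JKOS}, so that it acts on highest weight modules by finite sums. We construct it by the linear equation method of \cite{ABRR,ESS,BRT}. At level one and for $N=2$, Jimbo and Shiraishi \cite{JS}, following an observation of Lukyanov, had identified the first residue with the deformed Virasoro current under an analyticity ansatz. The trigonometric form of this current is due to Bershtein and Gonin \cite{BG}.

Section \ref{sect:ell} defines the algebra and the surfaces. Section \ref{sect:hw} constructs its highest weight modules and a product formula. The singularities of the Lax operator are determined in section \ref{sect:L}, and those of the vertex operators in section \ref{sect:VO}. Two verifications are deferred to the appendices.

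\section{The elliptic algebra $\Aqp$\label{sect:ell}}

Let $N\geq2$ and $0<|q|<1$, and fix a value of $\ln q$. Given $c\in\CC$ and an $N$-th root $s$ of the nome $p$, we put
\[
\omega=e^{2i\pi/N},\qquad \kappa=q^{c/N},\qquad s_*=s\kappa^{-2},\qquad p_*=s_*^N=pq^{-2c}.
\]
We assume throughout that
\begin{equation}\label{eq:hyp}
0<|p|,|p_*|<1,\qquad q^2\notin p^{\ZZ}\cup p_*^{\ZZ}.
\end{equation}
The last condition says that Belavin's weights are finite for both nomes. A star on a function indicates the substitution $s\to s_*$. The sign $\doteq$ denotes equality up to a non-zero constant, and $y$ always stands for $x^N$. We set
\begin{equation}
m(y)=\frac{(y;q^{2N})_\infty^2}{(q^2y;q^{2N})_\infty\,(q^{-2}y;q^{2N})_\infty},\qquad
\xi(y)=\prod_{k\geq1}m(p^ky).
\end{equation}

Let $V$ have the basis $v_i$, $i\in\ZZ_N$, and let $gv_i=\omega^iv_i$, $hv_i=v_{i-1}$. The flip is denoted by $P$. Belavin's matrix \cite{Bel} is the meromorphic function $B:\CC^\times\to{\rm End}(V\otimes V)$ which has at most simple poles, all at $y\in p^\ZZ$, and satisfies
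\begin{equation}\label{eq:Bel}
B(\omega x)=g_2^{-1}B(x)g_2,\qquad B(sx)=q^{2/N}h_2^{-1}B(x)h_2,\qquad \lim_{x\to1}(1-y)B(x)=P.
\end{equation}
It is unique. Indeed, the difference $D$ of two solutions is holomorphic on $\CC^\times$ and obeys $D(px)=q^2D(x)$, so its Laurent coefficients vanish by (\ref{eq:hyp}). The algebra $\Aqp$ is defined by
\begin{equation}\label{eq:RLL}
R_{12}(x)L_1(\zeta)L_2(x\zeta)=L_2(x\zeta)L_1(\zeta)R^*_{12}(x),\qquad
R(x)=\frac{\xi(y)\,\xi(q^{2N})}{\xi(q^{2N}/y)\,\xi(1)}\,B(x).
\end{equation}
With $\zeta=z^{2/N}$, and after conjugation by $g^{1/2}$, this is the algebra of \cite[section 5.1]{AAFRS}; see appendix \ref{app:Bel}.

For $\alpha=(a,\ell)\in\ZZ_N\times\ZZ$ put $I_\alpha=g^ah^{-\ell}$, and write likewise $\alpha'=(a',\ell')$. The components of the two products of $L$ with its inverse are
\begin{equation}
\begin{split}
\cT_{\alpha\alpha'}(\zeta,x)&=\tr\big(L(x\zeta)^{-1}I_\alpha^{-1}L(\zeta)I_{\alpha'}\big),\\
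\cS_{\alpha\alpha'}(\zeta,x)&=\tr\big(I_\alpha^{-1}L(\zeta)I_{\alpha'}L(x\zeta)^{-1}\big).
\end{split}
\end{equation}
They depend on $\ell,\ell'$ only modulo $N$.

\begin{definition}
The surface $\cP_{\alpha\alpha'}$ is given by the condition
\begin{equation}\label{eq:surf}
\gamma\equiv\omega^as^{-\ell}=q^2\omega^{a'}s_*^{-\ell'}.
\end{equation}
Its Sugawara current is $T_{\alpha\alpha'}(\zeta)=\cT_{\alpha\alpha'}(\zeta,\gamma)$.
\end{definition}
The surface $\cP_{\ell\ell'}$ and the current $T_{\ell\ell'}$ of \cite{AAFRS} correspond to $a=-\ell$, $a'=-\ell'$, since $(-p^{1/2})^{2/N}=\omega s$. For $N\geq3$ we give the two constant matrices in the trace exponents of opposite signs, as in \cite{AFR19}. Taking absolute values in (\ref{eq:surf}) shows that $\ell\geq0$ forces $\ell'\geq1$.

\section{Highest weight modules\label{sect:hw}}

\subsection{The trigonometric $R$-matrix}

Let $U$ be the algebra $U_q(\widehat{sl}_N)$ without derivation, with generators $e_i,f_i,t_i^{\pm1}$ ($i\in\ZZ_N$), antipode $S$, and coproduct
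\[
\Delta e_i=e_i\otimes1+t_i\otimes e_i,\qquad \Delta f_i=f_i\otimes t_i^{-1}+1\otimes f_i .
\]
On a module of level $c$ we write $t_i=\kappa q^{H_i}$. The $H_i$ have sum zero and span the Cartan subalgebra $\fh$ of $sl_N$. All modules are $\fh$-diagonalizable, and intertwiners commute with $\fh$. The automorphism $D_u$ sends $e_i,f_i$ to $ue_i,u^{-1}f_i$, and the automorphism $\sigma$ replaces each index $i$ by $i-1$. On $\fh$ one has $1+\sigma+\dots+\sigma^{N-1}=0$.

The universal $R$-matrix, without the factor that contains the principal derivation, is
\[
\cR=q^{\Omega}\Big(1+(q-q^{-1})\sum_if_i\otimes e_i+\cdots\Big),
\]
where $\Omega\in\fh\otimes\fh$ is the canonical element. Its term of degree $n$ contains $n$ generators $f_i$ in the first factor and $n$ generators $e_i$ in the second. It has weight zero and is fixed by $\sigma\otimes\sigma$. Put $\cR(u)=(1\otimes D_u)\cR$, and let $\kappa_2$ be the value of $\kappa$ in the second space. With the notation $\cR_{12,3}=(\Delta\otimes1)\cR$, quasi-triangularity reads
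\begin{gather}
\cR_{12,3}(u)=\cR_{13}(u/\kappa_2)\cR_{23}(u),\qquad \cR_{1,23}(u)=\cR_{13}(u\kappa_2)\cR_{12}(u),\label{eq:qt}\\
\cR_{12}(u)\cR_{13}(uv/\kappa_2)\cR_{23}(v)=\cR_{23}(v)\cR_{13}(uv\kappa_2)\cR_{12}(u).\label{eq:YBE}
\end{gather}

The letters $X,Y,Z$ denote finite-dimensional modules of level zero, and $X_\zeta$ is the pull-back of $X$ by $D_\zeta$. If $M$ has level $c$, then $\check\cR=P\cR$ intertwines $X_\kappa\otimes M$ with $M\otimes X$, and $M\otimes X_\kappa$ with $X\otimes M$.

The space $V$ is a module through $e_i=E_{i,i+1}$, $f_i=E_{i+1,i}$. Duals are defined with $S$, so that $V^{**}=V_{q^{-2}}$. The canonical pairing $\ev$ and the canonical element $\coev$ are intertwiners
\[
V^*\otimes V\to\CC,\qquad V\otimes V^*_{q^2}\to\CC,\qquad \CC\to V\otimes V^*,\qquad\CC\to V^*_{q^2}\otimes V.
\]
The matrix $g$ is an isomorphism $V_\omega\to V$, and conjugation by $h$ implements $\sigma$ on $V$ and on $V^*$. We identify $V\otimes V^*$ and $V^*\otimes V$ with ${\rm End}\,V$, and write $|\alpha\rangle=I_\alpha$ and $\langle\alpha|=\tr(I_\alpha^{-1}\,\cdot\,)$. Thus $|0\rangle=\coev$ and $\langle0|=\ev$.

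Let $\chi(u)=(q-q^{-1}u)/(1-u)$. Put $\chi_\alpha(x)=\chi(\omega^{-a}x)$ if $N$ divides $\ell$, and $\chi_\alpha(x)=1$ otherwise. Finally, let
\[
r(x)=1+\sum_{i,j}b_{j-i}\,E_{ji}\otimes E_{ij},\qquad b_0=\chi(y)-1,\quad b_k=\frac{(q-q^{-1})x^k}{1-y}\quad(0<k<N).
\]

\begin{property}\label{pr:R}
On $V\otimes V_x$ one has
\[
\cR=q^{-1/N}m(y)\,r(x),\qquad \cR^{-1}=q^{1/N}m(q^{2N}y)^{-1}\,r_{21}(1/x),
\]
and on $V^*\otimes V^*_x$ the transposed matrices. Moreover,
\begin{align*}
\cR^{-1}|\alpha\rangle&=q^{-1/N}m(y)\,\chi_\alpha(x)\,|\alpha\rangle&&\text{on }V\otimes V^*_x,\\
\cR^{-1}|\alpha\rangle&=q^{-1/N}m(q^{2N}y)\,\chi_{-\alpha}(q^2x)\,|\alpha\rangle&&\text{on }V^*\otimes V_x.
\end{align*}
\end{property}
\textbf{Proof:} The first formula is the usual trigonometric $R$-matrix, normalized by crossing symmetry \cite{FR92}. The second follows from
\[
r(x)\,r_{21}(1/x)=\frac{(1-q^2y)(1-q^{-2}y)}{(1-y)^2}=\frac{m(q^{2N}y)}{m(y)}.
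\]
At level zero, $(S\otimes1)\cR=\cR^{-1}=(1\otimes S^{-1})\cR$, and $S^2=D_{q^{-2}}$. This gives the assertion on $V^*\otimes V^*_x$. It also shows that in the two mixed cases $\cR^{-1}$ is a partial transpose of the first matrix, taken at $x$ and at $q^2x$ respectively. A partial transpose of $r$ fixes $E_{ij}$ for $i\neq j$ and is circulant on the $E_{ii}$. Its eigenvalues are given by $1+\sum_kb_k\omega^{ak}=\chi(\omega^ax)$.
\finproof

We record the poles in the disc $|y|<1$. On $V\otimes V_x$ and $V^*\otimes V^*_x$, the matrix $\cR^{-1}$ has none, and $\cR$ has poles only at $y=q^2$. On $V\otimes V^*_x$, the poles of $\cR^{-1}$ are at $y=q^2$ and those of $\cR$ at $y=q^{2N}$. The last statement holds on $V^*\otimes V_x$ with $y$ replaced by $q^{2N}y$. In particular $\cR^{\pm1}$ is holomorphic on $V^*\otimes V_x$ for $|y|<1$.

\subsection{The twistor}

Let $K=q^{\Omega'}$ with $\Omega'=(1\otimes(1-\sigma^{-1})^{-1})\Omega$, so that $K=(1\otimes\sigma)(Kq^{-\Omega})$. We consider series graded like $\cR$, with coefficients in $U\otimes U$ extended by the elements $q^b$, $b\in\fh\otimes\fh$.

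\begin{proposition}\label{prop:J}
For $0<|u|<1$ there is a unique series $J(u)$ with leading term $K$ such that
\begin{equation}\label{eq:lin}
J(u)=(1\otimes\sigma D_u)\big(J(u)\cR^{-1}\big)=\big((\sigma D_u)^{-1}\otimes1\big)\big(J(u)\cR^{-1}\big).
\end{equation}
It acts as $1$ if either space is the trivial module. If $v=u\kappa_2^2$ and $|v|<1$, then
\begin{equation}\label{eq:coc}
J_{12}(u)\,J_{12,3}(v)=J_{23}(v)\,J_{1,23}(u).
\end{equation}
\end{proposition}
The proof is in appendix \ref{app:J}. We write $J=J(s)$ and $J^*=J(s_*)$. These are universal elements, so they commute with intertwiners acting in either space.

Suppose that $X$ and $Y$ are tensor products of modules $V_\zeta$ and $V^*_\zeta$. Iterating (\ref{eq:lin}) gives
\begin{equation}\label{eq:prodJ}
J_{X,Y}=\lim_{n\to\infty}K\rho_{nN}\cdots\rho_2\rho_1,\qquad \rho_k=h_Y^k\,\cR_{X,Y}(s^k)^{-1}h_Y^{-k},
\end{equation}
where $h_Y$ acts as $h$ on each factor of $Y$. Since $\sigma$ has vanishing average on $\fh$, one has $\rho_{k+N}\cdots\rho_{k+1}=1+O(s^k)$, locally uniformly in the spectral parameters. Hence $J_{X,Y}$ is meromorphic in these parameters, and it is holomorphic wherever all the $\rho_k$ are. The same holds for $J_{X,Y}^{-1}$ and the $\rho_k^{-1}$.

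\begin{proposition}\label{prop:eig}
One has $J|\alpha\rangle\doteq\xi(y)j_\alpha(x)|\alpha\rangle$ on $V\otimes V^*_x$, and $J|\alpha\rangle\doteq\xi(q^{2N}y)j_{-\alpha}(q^2x)|\alpha\rangle$ on $V^*\otimes V_x$. The constants do not depend on $s$, and
\begin{equation}\label{eq:j}
j_\alpha(x)=\prod_{k\geq1,\ k\equiv\ell\ ({\rm mod}\ N)}\frac{1-q^{-2}\omega^{-a}s^kx}{1-\omega^{-a}s^kx}\,.
\end{equation}
\end{proposition}
\textbf{Proof:} The operator $h_2^{-k}$ sends $I_\alpha$ to $I_\alpha h^k$ in the first case and to $h^{-k}I_\alpha$ in the second. Insert Property \ref{pr:R} in (\ref{eq:prodJ}). The constant comes from $K$, which multiplies $E_{ij}$ by a number depending only on $i-j$.
\finproof

By (\ref{eq:hyp}), no factor of the numerator of (\ref{eq:j}) cancels a factor of the denominator.

\subsection{Riemann--Hilbert splitting}

From now on $M=\bigoplus_{n\geq0}M_n$ is a module of level $c$ with finite-dimensional components, on which $f_i$ has degree $1$ and $e_i$ has degree $-1$. We consider intertwiners
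\[
\theta:\ Y_\kappa\otimes M\longrightarrow M'\otimes X,
\]
which may take values in the completion of $M'$. Multiplying the block $M_n\to M'_{n'}$ by $\zeta^{n'-n}$ gives an intertwiner $\theta(\zeta)$ for $X_\zeta$ and $Y_\zeta$. The associated elliptic operator is
\begin{equation}
[\theta]=J_{M',X}\;\theta\;(J^*_{Y_\kappa,M})^{-1}.
\end{equation}
The right factor never raises the degree and the left factor never lowers it. Each matrix element of $[\theta]$ is therefore a finite sum.

\begin{proposition}\label{prop:prod}
Let $\theta_1(\zeta_1):(Y_1)_{\kappa}\otimes M'\to M''\otimes X_1$ and $\theta_2(\zeta_2):(Y_2)_\kappa\otimes M\to M'\otimes X_2$, the parameter $\zeta_i$ being included in $X_i$ and $Y_i$. Then, as series in $\zeta_2/\zeta_1$,
\begin{equation}\label{eq:prod}
[\theta_1]\,[\theta_2]=J_{X_1,X_2}\;[\theta_1\theta_2]\;(J^*_{Y_1,Y_2})^{-1}.
\end{equation}
\end{proposition}
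\textbf{Proof:} We omit the subscript $\kappa$. In any matrix element of the expressions below, the powers of $\zeta_2$ are bounded below and each receives finitely many contributions. As $s=s_*\kappa^2$, the identity (\ref{eq:coc}) on $Y_1\otimes M'\otimes X_2$ gives
\[
(J^*_{Y_1,M'})^{-1}J_{M',X_2}=J_{Y_1\otimes M',X_2}\,(J^*_{Y_1,M'\otimes X_2})^{-1}.
\]
Moving these two factors through $\theta_1$ and $\theta_2$, one gets
\[
[\theta_1][\theta_2]=J_{M'',X_1}J_{M''\otimes X_1,X_2}\;\theta_1\theta_2\;\big(J^*_{Y_2,M}J^*_{Y_1,Y_2\otimes M}\big)^{-1}.
\]
It remains to apply (\ref{eq:coc}) on $M''\otimes X_1\otimes X_2$ and on $Y_1\otimes Y_2\otimes M$, where $\kappa_2=1$.
\finproof

Let $l^Z=\check\cR:Z_\kappa\otimes M\to M\otimes Z$, and put
\[
L^Z=[l^Z],\qquad L=L^V,\qquad \bar L=L^{V^*}.
\]
The map $l^Z$ never raises the degree, so the matrix elements of $\theta\,l^Z$ are Laurent polynomials in the spectral parameters. By (\ref{eq:qt}), one has $l^Xl^Z=l^{X\otimes Z}$ and $\check\cR_{Z,X}\,l^Z\theta=\theta\,l^Z\,\check\cR_{Z,Y}$. Thus (\ref{eq:prod}) expresses both orders of a product through the same Laurent polynomials:
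\begin{align}
[\theta]\,L^Z&=J_{X,Z}\;[\theta\,l^Z]\;(J^*_{Y,Z})^{-1},\label{eq:right}\\
L^Z\,[\theta]&=J_{Z,X}\check\cR_{Z,X}^{-1}\;[\theta\,l^Z]\;\check\cR_{Z,Y}(J^*_{Z,Y})^{-1}.\label{eq:left}
\end{align}

\begin{proposition}
On $M$, the matrix $L(\zeta)$ satisfies (\ref{eq:RLL}), the products being continued meromorphically in $x$. Moreover $L(\omega\zeta)=g^{-1}L(\zeta)g$ and $L(\zeta)^{-1}\doteq\bar L(\zeta)^t$.
\end{proposition}
\textbf{Proof:} Take $\theta=l^V$ in (\ref{eq:right}) and (\ref{eq:left}). One obtains (\ref{eq:RLL}) with $J_{21}\cR J_{12}^{-1}$ in place of $R$. By appendix \ref{app:Bel}, these two matrices differ by a scalar which does not depend on $p$. The second formula comes from the isomorphism $g:V_\omega\to V$. Next, $\ev L^{V^*\otimes V}=\ev$ and $L^{V\otimes V^*}\coev=\coev$. Proposition \ref{prop:eig} then gives $\bar L^tL=L\bar L^t=C/C^*$, where
\[
C=\xi(q^{2N})j_0(q^2)=\xi(1)j_0(1).
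\]
This number is finite and non-zero.
\finproof

\section{Singularities of the Lax operator\label{sect:L}}

Let $\cN_{\alpha\alpha'}(\zeta,x)=\langle\alpha|L^{V\otimes V^*_x}(\zeta)|\alpha'\rangle$. Its matrix elements are Laurent polynomials. Formulas (\ref{eq:right}) and (\ref{eq:left}), with $\theta=l^V$ and $Z=V^*_x$, give
\begin{align}
\widetilde\cS_{\alpha\alpha'}\equiv\frac{\xi^*(y)}{\xi(y)}\,\cS_{\alpha\alpha'}(\zeta,x)&\doteq\frac{j_\alpha(x)}{j^*_{\alpha'}(x)}\;\cN_{\alpha\alpha'}(\zeta,x),\label{eq:S}\\
\widetilde\cT_{\alpha\alpha'}\equiv\frac{\xi^*(q^{2N}/y)}{\xi(q^{2N}/y)}\,\cT_{\alpha\alpha'}(\zeta,x)&\doteq\frac{\tilde\jmath_\alpha(x)}{\tilde\jmath^{\,*}_{\alpha'}(x)}\;\cN_{\alpha\alpha'}(\zeta,x),\label{eq:T}
\end{align}
where
\[
\tilde\jmath_\alpha(x)=\prod_{k\geq0,\ k\equiv-\ell\ ({\rm mod}\ N)}\frac{1-\omega^as^k/x}{1-q^2\omega^as^k/x}\,.
\]
The ratios of $\xi$ functions are common to all components and to all modules. Removing them is the counterpart of the working hypothesis of \cite[section 4.2]{AAFRS}.

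For $|x|>1$, all the scalar functions in (\ref{eq:T}) are holomorphic and non-zero. In this region the series in $1/x$ defining $\cT_{\alpha\alpha'}$ therefore converges absolutely, and $\cT_{\alpha\alpha'}$ vanishes if and only if $\cN_{\alpha\alpha'}$ does.

To show that the poles in (\ref{eq:S}) really occur, some condition on $M$ is needed, since $L=1$ on the trivial module. We say that $M$ \emph{receives a vertex operator} if there is a non-zero intertwiner $\bar\phi:M^0\to M\otimes V^*$, where $M^0$ is a highest weight module. Every contragredient Verma module does, whatever its level: any weight vector of $V^*$ is the leading term of a singular vector in the completion of $M\otimes V^*$. So does every irreducible integrable highest weight module of positive level, see section \ref{sect:trig}.

\begin{proposition}\label{prop:nz}
If $M$ receives a vertex operator, then $\cT_{\alpha\alpha'}(\zeta,x)\neq0$ on $M$ for all $\alpha,\alpha'$ and every $x$ with $|x|>1$.
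\end{proposition}
\textbf{Proof:} The idea is to open the trace by taking a residue with $\bar\Phi=[\bar\phi]$. We may take $\zeta=1$. Label the spaces $V^*_x$, $V$, $V^*_v$ by $1,2,3$, and put $\theta_v=\bar\phi(v)\,l^V$. By (\ref{eq:left}),
\[
\bar L_1(x)L_2(1)\bar\Phi_3(v)=J_{23}\check\cR_{23}^{-1}\;G(x,v),\qquad G(x,v)=\bar L_1(x)\,[\theta_v].
\]
Applying (\ref{eq:left}) once more expresses $G$ through Laurent polynomials and the matrices $J_{1,32}$, $\check\cR_{1,32}^{-1}$, $\check\cR_{12}$ and $(J^*_{12})^{-1}$. These involve only $\cR_{13}^{-1}$ and $\cR_{12}^{\pm1}$. By the list of poles following Property \ref{pr:R}, $G$ is holomorphic for $|x|>1$ and $0<|v|<|x|$.

Suppose that $\cT_{\alpha\alpha'}(1,x)=0$. Then $\langle\alpha|_{12}\,J_{23}\check\cR_{23}^{-1}G(x,v)\,|\alpha'\rangle$ vanishes as a series in $v$, and hence identically. Up to constants, the eigenvalues of $J_{23}\cR_{23}^{-1}$ are
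\[
m(v^N)\,\xi(v^N)\,j_\beta(v)\,\chi_\beta(v).
\]
Divide by $m(v^N)\xi(v^N)$. The eigenvalues with $I_\beta\neq1$ are then regular at $v=1$. The remaining one has a simple pole, because $j_0(1)\neq0$. Taking the residue, we find
\[
\langle\alpha|_{12}\,\coev_{23}\,\ev_{32}\,G(x,1)\,|\alpha'\rangle=0.
\]
The map $\langle\alpha|_{12}\coev_{23}$ from space $1$ to space $3$ is invertible, since $I_\alpha$ is. Hence $\bar L(x)[\psi]\,|\alpha'\rangle=0$, where
\[
\psi=\ev\bar\phi(1)\,l^V:\ V_\kappa\otimes M^0\to M.
\]
A third use of (\ref{eq:left}) gives $\bar L(x)[\psi]=[\psi\,l^{V^*_x}]\,\check\cR_{12}(J^*_{12})^{-1}$. For $|x|>1$ the last two factors multiply $|\alpha'\rangle$ by a non-zero number. The operator $J_{M,V^*_x}$ is triangular and invertible. Therefore
\[
\psi\;l^{V^*_x}\,\big(J^*_{(V\otimes V^*_x)_\kappa,M^0}\big)^{-1}\big(|\alpha'\rangle\otimes u_0\big)=0,
\]
where $u_0$ is the highest vector of $M^0$. On $u_0$ only the Cartan parts of $\cR$ and $J^*$ contribute, and they rescale each $v_i\otimes v_k^*$ by a non-zero number. The matrix $I_{\alpha'}$ has exactly one non-zero entry in each row and column, so $\psi(v_i\otimes u_0)=0$ for every $i$. But $\psi(v_i\otimes u_0)$ is a non-zero multiple of the $i$-th component of $\bar\phi(1)u_0$. Thus $\bar\phi=0$, a contradiction.
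\finproof

We can now describe all the surfaces.

\begin{theorem}\label{thm:L}
Let $N\geq2$ and $c\in\CC$, assume (\ref{eq:hyp}), and let $M$ be a graded module of level $c$ as above.
\begin{itemize}
\item[(i)] The components $\widetilde\cS$ are meromorphic in $x\in\CC^\times$, with poles of order at most two. A double pole can occur only on a surface $\cP_{\alpha\alpha'}$ with $\ell\geq1$, at the point $x=\gamma$ and in the component $\widetilde\cS_{\alpha\alpha'}$.
\item[(ii)] On such a surface, the matrix elements of $T_{\alpha\alpha'}$ are absolutely convergent series, and
\[
\lim_{x\to\gamma}\,(x-\gamma)^2\,\widetilde\cS_{\alpha\alpha'}(\zeta,x)\doteq T_{\alpha\alpha'}(\zeta).
\]
If $M$ receives a vertex operator, then $T_{\alpha\alpha'}\neq0$ and the double pole is present.
\item[(iii)] On a surface with $\ell=0$ one has $T_{\alpha\alpha'}=\tr(I_\alpha^{-1}I_{\alpha'})$. On a surface with $\ell<0$ one has $\widetilde\cT_{\alpha\alpha'}(\zeta,\gamma)=0$.
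\end{itemize}
\end{theorem}
\textbf{Proof:} The poles of $j_\alpha$ are simple and lie exactly at $x=\omega^as^{-k}$ with $k\geq1$, $k\equiv\ell$. Those of $1/j^*_{\alpha'}$ are simple and lie exactly at $x=q^2\omega^{a'}s_*^{-k'}$ with $k'\geq1$, $k'\equiv\ell'$. With (\ref{eq:S}) this proves (i). When $\ell\geq1$ we have $|\gamma|>1$, so (ii) follows from (\ref{eq:S}), (\ref{eq:T}) and Proposition \ref{prop:nz}.

For $\ell=0$, use $L(\omega^a\zeta)^{-1}g^{-a}L(\zeta)=g^{-a}$. For $\ell<0$, the factor $k=-\ell$ makes $\tilde\jmath_\alpha$ vanish at $\gamma$. A pole of $\tilde\jmath_\alpha$ or a zero of $\tilde\jmath^{\,*}_{\alpha'}$ at $\gamma$ would require $q^2\in p^\ZZ$ or $q^2\in p_*^\ZZ$.
\finproof

\section{Vertex operators\label{sect:VO}}

\subsection{Vertex operators at arbitrary level\label{sect:trig}}

In this section all highest weight modules belong to a class $\cC$, which is one of the following.
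\begin{itemize}
\item[(a)] The irreducible integrable highest weight modules of a level $c\in\ZZ_{>0}$.
\item[(b)] The Verma modules of level $c$ whose highest weights lie in a fixed coset of the weight lattice, all these modules being irreducible. A generic coset has this property whenever $q^{c+N}$ is not a root of unity.
\end{itemize}
We use three standard facts.

(F1) A graded module which is integrable in case (a), or has its weights in the coset in case (b), is a direct sum of members of $\cC$ with shifted gradations. This is complete reducibility, proved with the quantum Casimir operator as in \cite[chapter 6]{Lus}.

(F2) \cite{FR92,DJO} Let $M,M'\in\cC$ have highest weights $\lambda,\lambda'$. The matrix element between the highest vectors identifies the intertwiners $\phi:M\to M'\otimes X$ with the vectors $v\in X$ of weight $\lambda-\lambda'$ which, in case (a), satisfy $e_i^{\lambda'_i+1}v=0$ for all $i\in\ZZ_N$. Here the $\lambda'_i$ are the Dynkin labels. The other matrix elements are obtained by applying to $v$ elements of $U$ which do not depend on $X$. In particular, the vector $v_i^*$, with $\lambda'_i>0$ in case (a), shows that $M'$ receives a vertex operator.

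(F3) Since $l^Y$ is invertible, the formula $\theta=\ev_Y\phi\,l^Y$ is a bijection between the intertwiners $\phi:M\to M'\otimes X\otimes Y^*$ and $\theta:Y_\kappa\otimes M\to M'\otimes X$.

The elliptic vertex operators of type I and type II are $\Phi=[\phi]$ and $\Psi=[\psi]$, where
\[
\phi:M\to M'\otimes V,\qquad \psi:V_\kappa\otimes M\to M'.
\]
A bar indicates that $V$ is replaced by $V^*$. By (\ref{eq:right}) and (\ref{eq:left}) they are exchanged with $L$ by the elliptic $R$-matrix, as required in \cite{FIJKMY2,JKOS}.

A family of intertwiners is called \emph{polynomial} if its matrix elements are Laurent polynomials in the parameter. We need three lemmas, none of which involves $p$. The first is the familiar decomposition into intermediate channels.

\begin{lemma}\label{lem:dec}
A polynomial family $\theta(t):(Y'\otimes Y''_t)_\kappa\otimes M\to M'\otimes X'\otimes X''_t$ is a finite sum $\sum_kw_k(t)\,\theta'_k(1)\,\theta''_k(t)$, with $w_k\in\CC((t))$ and with intermediate modules in $\cC$.
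\end{lemma}
\textbf{Proof:} By (F3) we may assume that $Y''$ is trivial. View $\theta(t)$ as a map $M\to Q'\otimes X''_t$, where the module $Q'={\rm Hom}(Y'_\kappa,M'\otimes X')$ is completed and does not depend on $t$. In a basis $x_b$ of $X''$, write $\theta(t)u=\sum t^n\theta_{n,b}(u)\otimes x_b$.

Let $u_0$ be the highest vector of $M$. Since $M'$ has no singular vector of positive degree, the equations $e_i\theta(t)u_0=0$ determine $\theta(t)u_0$ from its component along $M'_0$. This recursion never lowers the power of $t$, so $\theta_{n,b}(u_0)=0$ for $n$ below some $n_0$.

Let $Q_d$ be the span of the $\theta_{n,b}(u)$ with $n+\deg u=d$. Then $Q=\bigoplus_dQ_d$ is a graded module, generated from the $\theta_{n,b}(u_0)$ by the $f_i$. Its components are therefore finite-dimensional and vanish for $d<n_0$. It is a quotient of the tensor product of $M$ with a loop module, so it is integrable in case (a). By (F1), $Q$ is a direct sum of members of $\cC$. A summand whose highest vector has degree $d$ contributes a term $t^d\theta'(1)\theta''(t)$, where $\theta'$ is given by the map $Q\to Q'$. By (F2) and (F3), such products $\theta'\theta''$ span a finite-dimensional space. Collecting terms gives the $w_k$.
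\finproof

\begin{lemma}\label{lem:two}
Every intertwiner $M\to M'\otimes V\otimes V^*_\gamma$ or $(V\otimes V^*_\gamma)_\kappa\otimes M\to M'$ is the value at $x=\gamma$ of a polynomial family for $V\otimes V^*_x$.
\end{lemma}
\textbf{Proof:} As $(V\otimes V^*_x)^*=V_{q^{-2}x}\otimes V^*$, (F3) reduces the second case to the first. We must deform the vector $v$ of (F2), and only case (a) needs an argument. On $V\otimes V^*_x$ one has
\[
e_i\cdot A=E_{i,i+1}A-x\,t_iAt_i^{-1}E_{i,i+1}.
\]
A vector of non-zero weight is a multiple of some $E_{kl}$, and the vanishing of $e_i^n\cdot E_{kl}$ does not depend on $x$. For $v={\rm diag}(d_i)$ the conditions are $d_{i+1}=xd_i$ for those $i$ with $\lambda'_i=0$. These indices do not exhaust $\ZZ_N$, because $c>0$. So the solutions have a basis whose entries are zeros or powers of $x$.
\finproof

The same formula shows that $V\otimes V_x^*$ contains the trivial module only if $y=1$. Likewise, $V^*_x\otimes V$ contains it only if $y=q^{2N}$.

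\begin{lemma}\label{lem:four}
Let each of $X,X'$ be the product of one module $V_\zeta$ and one module $V^*_{\zeta'}$, in either order, and suppose that neither contains the trivial module. Fix $j\in\ZZ_N$. The vectors $v\in X\otimes X'_t$ of weight zero such that
\[
e_iv=0\quad(i\neq j),\qquad e_j^2v=0
\]
form a line, both over $\CC((t))$ and at $t=1$. Both lines are spanned by one Laurent polynomial $v(t)$.
\end{lemma}
\textbf{Proof:} The nodes $i\neq j$ generate $U_q(sl_N)$. Under this algebra, $X$ and $X'$ are each the sum of the adjoint module and a trivial one, spanned by $\iota$ and $\iota'$ respectively. The conditions with $i\neq j$ single out the two-dimensional space of invariants. A basis of this space is obtained from a basis at $t=1$ by applying $1\otimes t^H$, where $H\in\fh$ satisfies $[H,e_i]=e_i$ for $i\neq j$.

The weight of $e_j^2v$ is twice a root, and has multiplicity one. The last condition is thus a single linear equation with Laurent polynomial coefficients. It is non-trivial at $t=1$, because there $e_j^2(\iota\otimes\iota')=(1+q^2)\,e_j\iota\otimes e_j\iota'\neq0$.
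\finproof

\subsection{Connection with the surface conditions}

Products of vertex operators already have singularities at $p=0$. We remove these with coefficients that do not depend on $p$.

\begin{definition}
A normalized product of type I, respectively II, is a finite sum
\[
\Pi_I=\xi(y)^{-1}\sum_kw_k(x)\,\Phi_k(\zeta)\bar\Phi_k(x\zeta),\qquad
\Pi_{II}=\xi^*(y)\sum_kw_k(x)\,\Psi_k(\zeta)\bar\Psi_k(x\zeta).
\]
The series $w_k\in\CC((x))$ are required to be such that the same combination of trigonometric operators, $\phi_x=\sum_kw_k\phi_k\bar\phi_k$, respectively $\psi_x=\sum_kw_k\psi_k\bar\psi_k$, is a polynomial family.
\end{definition}
These replace the bilinears of \cite[section 4.2]{AAFRS} freed from their scalar factor. Propositions \ref{prop:eig} and \ref{prop:prod} give
\begin{equation}\label{eq:Pi}
\langle\alpha|\,\Pi_I\doteq j_\alpha(x)\,\langle\alpha|[\phi_x],\qquad
\Pi_{II}\,|\alpha'\rangle\doteq j^*_{\alpha'}(x)^{-1}\,[\psi_x]|\alpha'\rangle.
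\end{equation}
Hence $\Pi_I$ has at most simple poles, at $x=\omega^as^{-\ell}$ with $\ell\geq1$, and at such a point only the component $\alpha$ is singular. Similarly, $\Pi_{II}$ has at most simple poles, at $x=q^2\omega^{a'}s_*^{-\ell'}$ with $\ell'\geq1$, in the component $\alpha'$. By Lemmas \ref{lem:two} and \ref{lem:dec}, the residues of these components are exactly the operators
\begin{equation}\label{eq:res}
\langle\alpha|[\phi],\quad\phi:M'\to M\otimes X,\qquad\text{and}\qquad[\psi]|\alpha'\rangle,\quad\psi:X_\kappa\otimes M\to M',
\end{equation}
where $X=V\otimes V^*_x$ is taken at the pole.

Now fix $M\in\cC$ and any $x$ with $|x|>1$, and let $X=V\otimes V^*_x$. Under (F3) and (F2), $l^X$ corresponds to the canonical element of $X\otimes X^*$. This element extends to a Laurent polynomial $v(t)\in X\otimes X^*_t$ satisfying the conditions of (F2). In case (b) we take it constant. In case (a) we choose $j$ with $\lambda_j>0$ and apply Lemma \ref{lem:four}; this is allowed because $y\neq1,q^{2N}$.

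We obtain a polynomial family $X_{\kappa t}\otimes M\to M\otimes X$ which equals $l^X$ at $t=1$. By Lemma \ref{lem:dec} it has the form $\sum_kw_k(t)\,\phi_k(1)\psi_k(t)$. Formula (\ref{eq:prod}) gives $[\phi_k\psi_k]=[\phi_k][\psi_k]$, so that
\begin{equation}\label{eq:fact}
\cN_{\alpha\alpha'}(\zeta,x)=\sum_kw_k(t)\;\langle\alpha|[\phi_k](\zeta)\;[\psi_k](t\zeta)|\alpha'\rangle\;\Big|_{t=1}.
\end{equation}
We have reached the main result.

\begin{theorem}\label{thm:VO}
Let $N\geq2$, assume (\ref{eq:hyp}), and let $M\in\cC$. For $\gamma\in\CC^\times$ the following are equivalent:
\begin{itemize}
\item[(i)] a normalized product of type I and one of type II both have a pole at $x=\gamma$;
\item[(ii)] a component of $\widetilde\cS$ has a double pole at $x=\gamma$ on $M$;
\item[(iii)] the surface condition (\ref{eq:surf}) holds with this $\gamma$, for some $\alpha,\alpha'$ with $\ell\geq1$.
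\end{itemize}
In this case $T_{\alpha\alpha'}\neq0$ on $M$. Moreover, there are finitely many residues $E^{(k)}$ of type I and $F^{(k)}$ of type II at $\gamma$, and scalar series $w_k$, such that
\begin{equation}\label{eq:main}
T_{\alpha\alpha'}(\zeta)=\sum_kw_k(t)\,E^{(k)}(\zeta)\,F^{(k)}(t\zeta)\;\Big|_{t=1}.
\end{equation}
Every matrix element of this sum is a Laurent polynomial in $t$.
\end{theorem}
\textbf{Proof:} The module $M$ receives a vertex operator. Theorem \ref{thm:L} therefore gives the equivalence of (ii) and (iii), and $T_{\alpha\alpha'}\neq0$. By (\ref{eq:Pi}), (i) implies (iii). Under (iii), formula (\ref{eq:main}) follows from (\ref{eq:T}), (\ref{eq:res}) and (\ref{eq:fact}). Its left side is not zero, so some $E^{(k)}$ and some $F^{(k)}$ are not zero. This is (i).
\finproof

Replacing the pair $(V,V^*)$ by $(V^*,V^{**})$ changes only the sign of $\alpha$ in Property \ref{pr:R} and Proposition \ref{prop:eig}. The same proofs therefore apply to the currents $\tr\big(I_\alpha L(\zeta)I_{\alpha'}^{-1}L(q^2\gamma^{-1}\zeta)^{-1}\big)$, and they extend \cite[Theorem 4.2]{AAFRS} in the same way.

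\subsection{Example: $c=1$}

Let $M$ be one of the $N$ integrable modules of level one. Their weights lie in different classes modulo the root lattice, so $M'=M$ in (\ref{eq:res}). By (F2) and (F3), the intertwiners $\phi$ and $\psi$ there are unique up to a factor. For $k\geq1$ we write $k$ for the index $(0,k)$ and put
\[
E_k=\langle k|[\phi]\quad\text{at }x=s^{-k},\qquad F_k=[\psi]|k\rangle\quad\text{at }x=q^2s_*^{-k}.
\]
Since $V_\omega\simeq V$, the other values of $a$ and $a'$ give the same residues. For the same reasons there are intertwiners
\[
\theta:V_{\kappa s_*}\otimes M\to M\otimes V,\qquad\bar\theta:V^*_{\kappa s_*}\otimes M\to M\otimes V^*,
\]
unique up to a factor. Their entries define two currents in which no twistor appears:
\[
W(\zeta)=\sum_{i\in\ZZ_N}\theta_{i-1,i}(\zeta),\qquad \bar W(\zeta)=\sum_{i\in\ZZ_N}\bar\theta_{i-1,i}(\zeta).
\]

Suppose that, for some scalar series $w$, all matrix elements of $w(t)A(\zeta)A'(t\zeta)$ are expansions of meromorphic functions on $\CC$, regular at $t=1$ and not all zero there. We denote the value at $t=1$ by $A(\zeta)\circ A'(\zeta)$. This fused product is unique up to a constant. Iterated products are bracketed from the left.

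\begin{theorem}\label{thm:one}
Let $c=1$ and assume (\ref{eq:hyp}). On a surface $\cP_{\alpha\alpha'}$ with $\ell\geq1$ one has $T_{\alpha\alpha'}\doteq E_\ell\circ F_{\ell'}$. If in addition $q^{2N}\notin p_*^\ZZ$, then
\[
T_{\alpha\alpha'}(\zeta)\doteq\big(\bar W(s^{-\ell}\zeta)\circ\dots\circ\bar W(s^{-1}\zeta)\big)\circ\big(W(s_*^{-\ell'}\zeta)\circ\dots\circ W(s_*^{-1}\zeta)\big).
\]
\end{theorem}
\textbf{Proof:} The first statement is (\ref{eq:main}), which now has one term. Assume $q^{2N}\notin p_*^\ZZ$. At all the values of $x$ above we then have $y\neq1,q^{2N}$. Hence $\check\cR$, freed from its scalar factor, is an isomorphism $V\otimes V^*_x\to V^*_x\otimes V$ which preserves the lines $\CC|\alpha\rangle$. We may thus define $E_k$ and $F_k$ with $V^*_x\otimes V$. By our hypotheses and the list following Property \ref{pr:R}, none of the matrices used below is at a pole.

\emph{Step 1: $E_{k+1}(\zeta)\doteq E_k(\zeta/s)\circ E_1(\zeta)$.} Label $V^*_{s^{-k-1}},V_{1/s},V^*_{t/s},V_t$ by $1,\dots,4$. By (\ref{eq:prod}),
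\[
E_k(\zeta/s)E_1(t\zeta)=\langle k|_{12}\langle1|_{34}\;J_{12,34}\,[\phi_{12}\phi_{34}].
\]
By Lemma \ref{lem:four}, $\phi_{12}\phi_{34}$ is a scalar series times a polynomial family whose value at $t=1$ is $\coev_{23}\phi_{14}$. The series is not zero, as the matrix element between highest vectors shows. The identity (\ref{eq:coc}) gives
\begin{equation}\label{eq:four}
J_{12}J_{34}J_{12,34}=J_{23}J_{1,23}J_{123,4}.
\end{equation}
At $t=1$, the right side composed with $\coev_{23}$ is $J_{23}\coev_{23}J_{14}\doteq\coev_{23}J_{14}$. The matrices $J_{12},J_{34},J_{14}$ are invertible and diagonal in the basis $|\alpha\rangle$. Finally, $\langle k|_{12}\langle1|_{34}\coev_{23}=\langle k+1|_{14}$. The value at $t=1$ is therefore a non-zero multiple of $E_{k+1}$.

\emph{Step 2: $F_{k+1}(\zeta)\doteq F_k(\zeta/s_*)\circ F_1(\zeta)$.} The four spaces are now $V^*_{q^2s_*^{-k-1}}$, $V_{1/s_*}$, $V^*_{q^2t/s_*}$ and $V_t$. Neither of the pairs $12$ and $34$ has a trivial quotient. By (F3) and Lemma \ref{lem:four}, $\psi_{12}\psi_{34}$ is a non-zero series times a polynomial family with value $\psi_{14}\ev_{23}$ at $t=1$. The inverse of (\ref{eq:four}) gives, at this point,
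\[
\ev_{23}\,(J^*_{12,34})^{-1}|k\rangle_{12}|1\rangle_{34}\doteq(J^*_{14})^{-1}\ev_{23}|k\rangle_{12}|1\rangle_{34}\doteq|k+1\rangle_{14}.
\]
So the value at $t=1$ is a non-zero multiple of $F_{k+1}$.

To complete both steps we check that these values are not zero. By (\ref{eq:fact}) and Proposition \ref{prop:nz}, $E_k\neq0$ for all $k$, and $F_k\neq0$ for large $k$. The computation just made shows that $F_k=0$ would imply $F_{k+1}=0$. Hence no $F_k$ vanishes.

\emph{Step 3: $E_1(s\zeta)\doteq\bar W(\zeta)$ and $F_1(s_*\zeta)\doteq W(\zeta)$.} Write $\langle1|=\ev h$, with $h$ acting on $V$, and let $Q=M\otimes V^*$. Equation (\ref{eq:lin}) says that $hJ_{Q,V_s}=J_{Q,V}\,h\,\cR_{Q,V_s}$. Equation (\ref{eq:coc}) gives $\ev J_{M,V^*}J_{Q,V}\doteq\ev$. Therefore
\[
\langle1|J_{M,V^*\otimes V_s}\,\phi\doteq\ev J_{M,V^*}\,hJ_{Q,V_s}\,\phi\doteq\ev h\,\cR_{Q,V_s}\,\phi.
\]
The map $\check\cR_{Q,V_s}\phi:M\to V_{\kappa s_*}\otimes M\otimes V^*$ is a non-zero intertwiner. Pairing its first factor with $V^*_{\kappa s_*}$ gives $\bar\theta$, and the first formula follows.

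Similarly, write $|1\rangle=h\coev$, with $h$ acting on $V^*$. Let $Q=V_\kappa\otimes M$, $Y=V^*_{q^2\kappa}$ and $Y'=V^*_{q^2\kappa/s_*}$. Then $(J^*_{Y',Q})^{-1}h=\cR_{Y',Q}^{-1}\,h\,(J^*_{Y,Q})^{-1}$, and
\[
\psi\,(J^*_{Y'\otimes V_\kappa,M})^{-1}|1\rangle\doteq\psi\,(J^*_{Y',Q})^{-1}h\,(J^*_{V_\kappa,M})^{-1}\coev\doteq\psi\,\cR_{Y',Q}^{-1}\,h\coev.
\]
The non-zero intertwiner $\psi\check\cR_{Y',Q}^{-1}:V_\kappa\otimes M\otimes V^*_{q^2/s_*}\to M$ corresponds by duality to $\theta(1/s_*)$. This gives the second formula. The three steps together prove the theorem.
\finproof

For $N=2$ one has $V^*\simeq V_{-1/q}$, so that $\bar W(\zeta)\doteq W(-\zeta/q)$. Moreover, $\theta$ is the normalized product of two trigonometric vertex operators. In the homogeneous gradation, with $z=\zeta^2$, the current $W$ is conjugate by a Cartan element to the normalized bilinear
\[
z\,\Psi^*_-(qq_1z)\Phi_+(z)+\Psi^*_+(qq_1z)\Phi_-(z),\qquad q_1=p_*,
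\]
in the notation of \cite{BG}. Bershtein and Gonin prove \cite[section 4]{BG} that a multiple $\sum_{n\in\ZZ+1/2}W_nz^{-n}$ of this bilinear satisfies
\[
\sum_{k\geq0}f_k\,\big(W_{n-k}W_{n'+k}-W_{n'-k}W_{n+k}\big)=\frac{(1-q_1)(1-q_2)}{1-q^{-2}}\,(q^{2n}-q^{-2n})\,\delta_{n+n',0},
\]
where $q_1q_2=q^{-2}$ and
\[
\sum_{k\geq0}f_kz^k=\exp\sum_{n\geq1}\frac{(1-q_1^n)(1-q_2^n)}{n\,(1+q^{-2n})}\,z^n.
\]
These are the relations of \cite{SKAO} with half-integer modes \cite{Shi}, and here $(q_1,q_2)=(p_*,p^{-1})$. Under the hypotheses of Theorem \ref{thm:one}, the Sugawara current is thus a fused product of $\ell+\ell'$ deformed Virasoro currents. Step 3 also establishes the identification of the first residues proposed in \cite[section 5]{JS}, without the analyticity ansatz.

\section{Conclusion}

For every $N$, the surfaces with $\ell\geq1$ are precisely the loci where the two series of poles created by the twistor collide. This holds for the Lax operator at every level, and for the vertex operators of integrable and generic Verma modules. On the surfaces with $\ell<0$ the normalized current is zero, a possibility that \cite{AAFRS} had left open.

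The last condition in (\ref{eq:hyp}) cannot be dropped. Take $N=2$, $c=1$ and $p=q^3$, the case of the free field construction \cite{Shi}. Formula (\ref{eq:Pi}) still holds, but $p_*=q$ and $j^*_{\alpha'}$ reduces to a polynomial of degree two. Type II poles then survive only for $\ell'\leq4$, whereas the surfaces with $\ell\geq1$ have $\ell'=3\ell+4$.

We have not treated the currents of higher spin of \cite{AFR19}. Nor have we derived the quadratic relations of $W$ and $\bar W$ for $N\geq3$. In view of \cite{BG2}, one expects them to be those of a twisted deformed $W_N$ algebra.

\appendix

\section{The cocycle identity\label{app:J}}

We prove Proposition \ref{prop:J}, following the method of \cite{ABRR,ESS}. In degree $n$, the first equation of (\ref{eq:lin}) reads $J_n=u^n\Lambda(J_n)+\dots$, where the dots involve lower degrees and $\Lambda(A)=(1\otimes\sigma)(Aq^{-\Omega})$. One has $\Lambda^N=1$ and $\Lambda(K)=K$. Since $1-u^n\Lambda$ is invertible for $n\geq1$, the series $J(u)$ exists and is unique. Uniqueness gives its value on trivial modules. It also gives invariance under $\sigma D_u\otimes\sigma D_u$, and hence the second equation of (\ref{eq:lin}).

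Both sides of (\ref{eq:coc}) are double series, graded by the number $n_1$ of generators $f_i$ in space 1 and the number $n_3$ of generators $e_i$ in space 3. Let $\varphi_1=(\sigma D_u)^{-1}$ act in space 1, and let $\varphi_3=\sigma D_v$ act in space 3. Put $\rho^{(k)}_{ij}(w)=\sigma_j^k\big(\cR_{ij}(w)^{-1}\big)$. Using (\ref{eq:qt}), define
\begin{align*}
\Lambda_1A&=\varphi_1(A\,\cR_{1,23}^{-1})=\varphi_1(A)\,\rho^{(1)}_{12}(u)\,\rho^{(1)}_{13}(u\kappa_2),\\
\Lambda_3A&=\varphi_3(A\,\cR_{12,3}^{-1})=\varphi_3(A)\,\rho^{(1)}_{23}(v)\,\rho^{(1)}_{13}(v/\kappa_2).
\end{align*}
Then
\begin{align*}
\Lambda_1\Lambda_3A&=\varphi_1\varphi_3(A)\,\rho^{(1)}_{23}(v)\,\rho^{(2)}_{13}(uv/\kappa_2)\,\rho^{(1)}_{12}(u)\,\rho^{(1)}_{13}(u\kappa_2),\\
\Lambda_3\Lambda_1A&=\varphi_1\varphi_3(A)\,\rho^{(1)}_{12}(u)\,\rho^{(2)}_{13}(uv\kappa_2)\,\rho^{(1)}_{23}(v)\,\rho^{(1)}_{13}(v/\kappa_2).
\end{align*}
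These are equal by (\ref{eq:YBE}) and because $u\kappa_2=v/\kappa_2$. By the argument used for $J(u)$, a fixed point of $\Lambda_i$ is determined by its part with $n_i=0$.

Let $A$ be the left side of (\ref{eq:coc}). It is fixed by $\Lambda_3$, and hence so is $\Lambda_1A$. The part of $A$ with $n_3=0$ is $J_{12}(u)K_{13}K_{23}$. The corresponding part of $\Lambda_1A$ is
\[
\varphi_1\big(J_{12}(u)K_{13}K_{23}\,\cR_{12}^{-1}q^{-\Omega_{13}}\big)=J_{12}(u)K_{13}K_{23},
\]
since $K_{13}K_{23}$ commutes with $\cR_{12}$. Hence $\Lambda_1A=A$.

Likewise, the right side $A'$ is fixed by $\Lambda_1$. The parts of $A'$ and $\Lambda_3A'$ with $n_1=0$ both equal $J_{23}(v)K_{12}K_{13}$, so $\Lambda_3A'=A'$. Thus $A$ and $A'$ are fixed by both operators, and they have the same leading term $K_{12}K_{13}K_{23}$. A non-zero term of $A-A'$ of minimal bidegree would force $u^{Nn_1}=v^{Nn_3}=1$, that is, $n_1=n_3=0$. Therefore $A=A'$.
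\finproof

\section{Identification of the elliptic $R$-matrix\label{app:Bel}}

Let $R'(x)=J_{21}\cR_{12}J_{12}^{-1}$ on $V\otimes V_x$. By Property \ref{pr:R} and (\ref{eq:prodJ}),
\[
R'(x)=\frac{m(y)\,\xi(y)}{\xi(q^{2N}/y)}\;B'(x).
\]
Here $B'$ is a convergent product of constant matrices and of the matrices $r(s^kx)$, $k\in\ZZ$, each occurring once. So $B'$ has at most simple poles, at $y\in p^\ZZ$. The isomorphism $g:V_\omega\to V$ gives the first property in (\ref{eq:Bel}). From (\ref{eq:lin}),
\[
R'(sx)=h_2^{-1}J_{21}\cR_{21}^{-1}J_{12}^{-1}h_2=\frac{q^{2/N}}{m(y)\,m(q^{2N}/y)}\;h_2^{-1}R'(x)h_2,
\]
which gives the second. At $x=1$ the matrix $J_{12}$ is finite and invertible by (\ref{eq:hyp}), $J_{21}PJ_{12}^{-1}=P$, and $(1-y)r(x)$ tends to $(q-q^{-1})P$. By the uniqueness of $B$,
\[
R'(x)=q^{-1/N}(q-q^{-1})\,m(y)\,R(x).
\]

We finally compare $R$ with the matrix ${\cal W}(z)$ of \cite[eq. (5.1)]{AAFRS}, where $x=z^{-2/N}$ and $s=e^{2i\pi\tau/N}$. Take the sum over $\ZZ_N\times\ZZ_N$ in that formula, undo the conjugation by $g^{1/2}\otimes g^{1/2}$, and divide by the odd theta function of the spectral parameter. By the shift properties of theta functions, the result satisfies (\ref{eq:Bel}) up to a constant. Apart from a constant and a power of $z$, the remaining prefactor of ${\cal W}$ is, in the notation of \cite{AAFRS},
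\[
\frac{1}{\kappa(z^2)}\,\frac{\Theta_p(z^2)}{\Theta_p(q^2z^2)}
=\frac{\xi(y)}{\xi(q^{2N}/y)}\cdot\frac{(y;q^{2N})_\infty\,(q^2/y;q^{2N})_\infty}{(q^2-y)\,(q^2y;q^{2N})_\infty\,(q^{2N}/y;q^{2N})_\infty}\,.
\]
Both ${\cal W}$ and $(1-y)R$ equal $P$ at $x=1$. After the conjugation they therefore differ by a scalar function independent of $p$, which cancels in (\ref{eq:RLL}).

\begin{thebibliography}{99}
\small
\bibitem{AAFRS} D. Arnaudon, J. Avan, L. Frappat, E. Ragoucy, J. Shiraishi, \emph{Sugawara and vertex operator constructions for deformed Virasoro algebras}, math/0601250.
\bibitem{ABRR} D. Arnaudon, E. Buffenoir, E. Ragoucy, Ph. Roche, \emph{Universal solutions of quantum dynamical Yang--Baxter equations}, Lett. Math. Phys. \textbf{44} (1998).
\bibitem{AFR17} J. Avan, L. Frappat, E. Ragoucy, \emph{Deformed Virasoro algebras from elliptic quantum algebras}, arXiv:1607.05050.
\bibitem{AFR19} J. Avan, L. Frappat, E. Ragoucy, \emph{Elliptic deformation of $W_N$-algebras}, arXiv:1810.11410.
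\bibitem{AFR20} J. Avan, L. Frappat, E. Ragoucy, \emph{On abelianity lines in elliptic $W$-algebras}, arXiv:2005.03579.
\bibitem{AFRS} J. Avan, L. Frappat, M. Rossi, P. Sorba, \emph{Deformed $W_N$ algebras from elliptic $sl(N)$ algebras}, math/9801105.
\bibitem{AKOS} H. Awata, H. Kubo, S. Odake, J. Shiraishi, \emph{Quantum $W_N$ algebras and Macdonald polynomials}, Commun. Math. Phys. \textbf{179} (1996).
\bibitem{Bel} A. Belavin, \emph{Dynamical symmetry of integrable quantum systems}, Nucl. Phys. \textbf{B180} (1981).
\bibitem{BG} M. Bershtein, R. Gonin, \emph{Twisted and non-twisted deformed Virasoro algebra via vertex operators of $U_q(\widehat{sl}_2)$}, arXiv:2003.12472.
\bibitem{BG2} M. Bershtein, R. Gonin, \emph{Twisted Fock module of toroidal algebra via DAHA and vertex operators}, arXiv:2109.12598.
\bibitem{BRT} E. Buffenoir, Ph. Roche, V. Terras, \emph{Universal vertex-IRF transformation for quantum affine algebras}, arXiv:0707.0955.
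\bibitem{DJO} E. Date, M. Jimbo, M. Okado, \emph{Crystal base and $q$-vertex operators}, Commun. Math. Phys. \textbf{155} (1993) 47--69.
\bibitem{ESS} P. Etingof, T. Schedler, O. Schiffmann, \emph{Explicit quantization of dynamical $r$-matrices for finite dimensional semisimple Lie algebras}, J. Amer. Math. Soc. \textbf{13} (2000).
\bibitem{FF} B. Feigin, E. Frenkel, \emph{Quantum $W$-algebras and elliptic algebras}, Commun. Math. Phys. \textbf{178} (1996).
\bibitem{FIJKMY} O. Foda, K. Iohara, M. Jimbo, R. Kedem, T. Miwa, H. Yan, \emph{An elliptic quantum algebra for $\widehat{sl}_2$}, hep-th/9403094.
\bibitem{FIJKMY2} O. Foda, K. Iohara, M. Jimbo, R. Kedem, T. Miwa, H. Yan, \emph{Notes on highest weight modules of the elliptic algebra $\cA_{q,p}(\widehat{sl}_2)$}, hep-th/9405058.
\bibitem{FR96} E. Frenkel, N. Reshetikhin, \emph{Quantum affine algebras and deformations of the Virasoro and $W$-algebras}, Commun. Math. Phys. \textbf{178} (1996).
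\bibitem{FR92} I. Frenkel, N. Reshetikhin, \emph{Quantum affine algebras and holonomic difference equations}, Commun. Math. Phys. \textbf{146} (1992).
\bibitem{Fro} C. Fr{\o}nsdal, \emph{Quasi-Hopf deformations of quantum groups}, Lett. Math. Phys. \textbf{40} (1997).
\bibitem{FG} C. Fr{\o}nsdal, A. Galindo, \emph{8-vertex correlation functions and twist covariance of $q$-KZ equation}, q-alg/9709028.
\bibitem{HLZ} Y. Hu, Z. Li, J. Zhang, \emph{Central elements and determinantal identities in the elliptic quantum algebra $\Aqp$}, arXiv:2607.11455.
\bibitem{JKOS} M. Jimbo, H. Konno, S. Odake, J. Shiraishi, \emph{Quasi-Hopf twistors for elliptic quantum groups}, q-alg/9712029.
\bibitem{JS} M. Jimbo, J. Shiraishi, \emph{A coset-type construction for the deformed Virasoro algebra}, q-alg/9709037.
\bibitem{Lus} G. Lusztig, \emph{Introduction to quantum groups}, Birkh\"auser, 1993.
\bibitem{Shi} J. Shiraishi, \emph{Free field constructions for the elliptic algebra $\cA_{q,p}(\widehat{sl}_2)$ and Baxter's eight-vertex model}, Int. J. Mod. Phys. \textbf{A19} (2004).
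\bibitem{SKAO} J. Shiraishi, H. Kubo, H. Awata, S. Odake, \emph{A quantum deformation of the Virasoro algebra and the Macdonald symmetric functions}, q-alg/9507034.
\end{thebibliography}

\end{document}
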